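\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\R{{\bf R}}
\def\d{\displaystyle}
\def\e{{\varepsilon}}
\def\p{\partial}
\def\T{{\cal T}}
\def\wt{\widetilde}
\def\ua{\underline{\alpha}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\title{The combined effect of a damping and a source:\\
critical powers for nonlinearly damped wave equations
in one and three space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study small solutions of $u_{tt}-\Delta u+|u_t|^{p-1}u_t=|u|^q$, and of the same
equation with the source $|u|^{q-1}u$, for $q>p$.
In three space dimensions and for every $p\ge3/2$, we show that the critical power for
radial data is $q=\min\{3,1+2/(p-1)\}$.
For $p<1+\sqrt2$ it exceeds the Strauss exponent, so the damping causes
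blow-up for powers at which the undamped equation has global small solutions.
In one space dimension and for $p\ge2$ there is no critical power:
small solutions blow up for every $q>p$, and we find the sharp order of the lifespan.
The reason is that a nonlinear damping reflects a weak pulse,
and that this reflection is repeated on longer and longer time scales.
\end{abstract}

\section{Introduction}

We study the Cauchy problem
\begin{equation}
\label{IVP}
\left\{
\begin{array}{ll}
u_{tt}-\Delta u+|u_t|^{p-1}u_t=G(u) & \mbox{in}\quad\R^n\times(0,\infty),\\
u(x,0)=f(x),\ u_t(x,0)=g(x), & x\in\R^n,
\end{array}
\right.
\end{equation}
where $n=1$ or $3$, $1<p<q$, and $G(u)$ is either $|u|^q$ or $|u|^{q-1}u$.
The data are smooth and supported in a fixed ball.
We ask for which $(p,q)$ all small data have global solutions.
The lifespan for the data $(\e f,\e g)$ is denoted by $T(\e)$.

Our main result is the answer for radial data when $n=3$ and $p\ge3/2$. Put
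\begin{equation}
\label{qc}
q_c(p):=\left\{
\begin{array}{ll}
3 & \mbox{for}\ 3/2\le p\le2,\\
1+2/(p-1) & \mbox{for}\ p\ge2.
\end{array}
\right.
\end{equation}
With smallness measured in $C^1\times C^0$, we prove that
\begin{equation}
\label{main3}
\left\{
\begin{array}{ll}
\mbox{all small radial data have global solutions} & \mbox{if}\ q>q_c(p),\\
\mbox{there are arbitrarily small blow-up data} & \mbox{if}\ p<q<q_c(p).
\end{array}
\right.
\end{equation}
For $p>2$, a theorem of Hidano, Wang and Yokoyama \cite{HWY16} gives the first line
for data $(\e f,\e g)$ without symmetry, so $q_c(p)$ is then the critical power for
general data too. For $n=1$ and $p\ge2$ we find data such that
\begin{equation}
\label{main1}
c\e^{-(q-1)/2}\le T(\e)\le C\e^{-(q-1)/2},
\end{equation}
however large $q>p$ is.

Let us recall what is known.
Without the term in $u_t$, the critical power for $n=3$ is the Strauss exponent
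$1+\sqrt2$, by John \cite{John79}.
Han and Zhou \cite{HZ14} discovered that the sum $|u_t|^p+|u|^q$ on the right-hand side
can cause blow-up although neither term does so alone.
For $n=3$ this \lq\lq combined effect" occurs below the curve $(p-1)(q-1)=2$,
which was shown to be sharp in \cite{HWY16}.
Morisawa, Sasaki and Takamura \cite{MST} found the combined effect for $n=1$,
and observed that it goes beyond the general theory of Li, Yu and Zhou \cite{LYZ92}.
See \cite{KSTT,Takamura} for later developments.
The blow-up proofs in these papers use that the derivative term is nonnegative
on the solution.

With the dissipative sign, (\ref{IVP}) is the equation of Georgiev and Todorova \cite{GT94}.
They showed on bounded domains, for $G(u)=|u|^{q-1}u$, that solutions are global if $q\le p$,
and that solutions of sufficiently negative energy blow up if $q>p$.
Levine, Park and Serrin \cite{LPS98} treated the whole space, and blow-up data of prescribed
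nonnegative energy were constructed in \cite{LT01,TV05}.
These results do not address small data in a fixed ball.
For the linear damping $p=1$ and $G(u)=|u|^q$, that problem is solved:
the critical power is the Fujita exponent $1+2/n$, by Todorova and Yordanov \cite{TY01}
and Zhang \cite{Zhang01}.
To the best of our knowledge, the critical power in the range $q>p$ has been unknown
for $1<p<1+\sqrt2$ if $n=3$, and for all $p>1$ if $n=1$.

One would expect a damping to lower the critical power, as it does for $p=1$.
By (\ref{main3}), it raises it.
For instance, small solutions of $u_{tt}-\Delta u=|u|^{5/2}$ in $\R^3$ are global,
while $u_{tt}-\Delta u+|u_t|u_t=|u|^{5/2}$ has data
$(\e f,\e g)$ which blow up for all small $\e$.

Here is the mechanism, for $n=1$, or $n=3$ and $p<2$.
Consider an outgoing pulse of $r^{(n-1)/2}u$ with height $m$ and width $W$.
It is damped out at a time $W'$ which is a power of $W/m$, and its energy is lost.
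But the two characteristic derivatives satisfy equations with the same right-hand side,
so the damping creates an incoming wave with the same integral, up to sign.
This wave passes the origin and leaves it as a pulse of height about $m$ and width $W'$.
If $p\ge2$ for $n=1$, or $p\ge3/2$ for $n=3$, then $W'\gg W$ at every step.
Thus $u$ returns again and again to the size $mt^{-(n-1)/2}$ in the interior of the
light cone. For $n=3$ this rate is critical for $q=3$.
A single reflection is the analogue of the known combined effect, and it reaches only $q\le2p-1$.
The number of reflections in our proof tends to infinity as $q\to3$.

Section 2 contains the preliminaries and four theorems which make up
(\ref{main3}) and (\ref{main1}).
The existence part is proved in Sections 3 and 4, and the blow-up part in Section 5.
The latter rests on two propositions.
Section 6 proves a blow-up criterion in a light cone, which combines the functional of
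\cite{GT94} with the positivity argument of \cite{John79}.
Section 7 describes one reflection.

\section{Preliminaries and main results}

From now on $f,g\in C_0^\infty(\R^n)$ are radial, which means even if $n=1$,
and are supported in $\{|x|\le R\}$ with $R\ge1$. We write
\[
\|(f,g)\|:=\|f\|_{L^\infty}+\|\nabla f\|_{L^\infty}+\|g\|_{L^\infty},
\qquad D(z):=|z|^{p-1}z.
\]
A solution means a strong solution:
$(u,u_t,u_{tt})$ is locally bounded in time with values in $H^2\times H^1\times L^2$.
If $G$ is replaced by a globally Lipschitz function vanishing at $0$, for example by $0$,
there is a unique global solution, and it propagates with speed at most $1$.
This is the classical theory of monotone damping \cite{LS65,Brezis}.
Truncating $G$ and using $H^2\subset L^\infty$, we obtain a unique maximal solution of
(\ref{IVP}). It is radial, and it is unbounded if its lifespan is finite.

It will be convenient to prescribe the data at a time $t_0\ge R$ instead of $0$.
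The maximal interval is then denoted by $[t_0,T^*)$. Set
\[
r:=|x|,\quad\kappa:=\frac{n-1}{2},\quad\gamma:=\kappa(p-1),\quad\mu:=\kappa(q-1),
\quad v:=r^\kappa u.
\]
Then
\begin{equation}
\label{v}
v_{tt}-v_{rr}+r^{-\gamma}D(v_t)=r^{-\mu}G(v)\quad\mbox{for}\ r>0.
\end{equation}
We regard all functions as functions of $\alpha:=t+r$ and $\beta:=t-r$.
Note that $v=0$ for $\beta\le0$.
The derivatives $a:=\p_\beta v$ and $b:=\p_\alpha v$ satisfy $v_t=a+b$, $v_r=b-a$ and
\begin{equation}
\label{ab}
\p_\alpha a=\p_\beta b=-\rho D(a+b)+S,\qquad
\rho:=\frac{r^{-\gamma}}{4},\quad S:=\frac{r^{-\mu}G(v)}{4}.
\end{equation}
On the axis $r=0$ we have
\begin{equation}
\label{axis}
a=\iota b,\quad\mbox{where $\iota:=1$ for $n=1$ and $\iota:=-1$ for $n=3$.}
\end{equation}
The functions $a,b$ are continuous up to the axis and locally in $H^1$.
Hence (\ref{ab}) holds along every characteristic in $r>0$.
We call the lines $\beta=$ const outgoing and the lines $\alpha=$ const incoming.
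This reduction was used for dissipative pulses in \cite{CR02}.

Consider a bounded region
$\Omega=\{t_1\le t\le t_2,\ B_0\le\beta\le B,\ \beta\le\alpha\le A\}$.
Let $\Gamma_-$ be the part of its boundary on $t=t_1$ or $\beta=B_0$,
and $\Gamma_+$ the part on $t=t_2$, $\beta=B$ or $\alpha=A$. Put
\[
\|(a,b)\|_\Gamma:=\int_\Gamma\left(|a|\,|d\beta|+|b|\,|d\alpha|\right).
\]
The next lemma is the usual contraction and comparison principle for
quasi-monotone systems; compare \cite{Natalini,Haraux}.

\begin{lem}
\label{lem:L1}
Let $\bar a,\bar b\in C(\Omega)\cap H^1(\Omega)$ satisfy (\ref{axis}), and assume that
\[
S_1:=\p_\alpha\bar a+\rho D(\bar a+\bar b),\qquad
S_2:=\p_\beta\bar b+\rho D(\bar a+\bar b)
\]
are integrable on $\Omega$.
\par\noindent
(i) We have
\[
\|(a-\bar a,b-\bar b)\|_{\Gamma_+}\le\|(a-\bar a,b-\bar b)\|_{\Gamma_-}
+\iint_\Omega(|S-S_1|+|S-S_2|)\,d\alpha d\beta.
\]
(ii) Let $n=3$, $S_1\ge|S|$ and $S_2\le-|S|$.
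If $|a|\le\bar a$ on $\Gamma_-\cap\{t=t_1\}$ and $|b|\le-\bar b$ on $\Gamma_-$,
then $|a|\le\bar a$ and $|b|\le-\bar b$ in $\Omega$.
\end{lem}
\noindent{\bf Proof.}
The difference $D(a+b)-D(\bar a+\bar b)$ has the sign of $(a-\bar a)+(b-\bar b)$. Therefore
\[
\p_\alpha|a-\bar a|+\p_\beta|b-\bar b|\le|S-S_1|+|S-S_2|,
\]
and in the situation of (ii),
\[
\p_\alpha(a-\bar a)_++\p_\beta(\bar b-b)_+\le0.
\]
The fluxes through the axis cancel by (\ref{axis}).
Integration over $\Omega$ gives (i).
Integration over $\Omega\cap\{t\le t'\}$ gives $a\le\bar a$ and $b\ge\bar b$ in (ii),
and the same argument applies to $(-a,-b)$.
\hfill$\Box$

\vskip10pt
We now state the results. They hold for both choices of $G$, and $1<p<q$ is always assumed.

\begin{thm}
\label{thm:global}
Let $n=3$, $p\ge3/2$ and $q>q_c(p)$.
There is $\e_0=\e_0(p,q,R)>0$ such that the solution of (\ref{IVP}) is global
for all radial data with $\|(f,g)\|\le\e_0$.
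\end{thm}

\begin{thm}
\label{thm:lower}
Let $n=1$ and $p>2q/(q+1)$. For all even data there is $c>0$ such that
$T(\e)\ge c\e^{-(q-1)/2}$ for small $\e$.
\end{thm}

\begin{thm}
\label{thm:blowup3}
Let $n=3$ and
\begin{equation}
\label{range}
p>\frac{2q}{q+1},\qquad q<3,\qquad(p-1)(q-1)<2.
\end{equation}
(i) If $p\ge2$, there are radial data and $C>0$ such that
\[
T(\e)\le C\e^{-p(q-1)/\{2-(p-1)(q-1)\}}\quad\mbox{for small $\e$.}
\]
(ii) If $p<2$, there are $R$ and radial data $(f_j,g_j)$ supported in $\{|x|\le R\}$
such that $\|(f_j,g_j)\|\to0$ and every solution has a finite lifespan.
\end{thm}

\begin{thm}
\label{thm:blowup1}
Let $n=1$ and $p>2q/(q+1)$. There are even data and $C>0$ such that
$T(\e)\le C\e^{-(q-1)/2}$ for small $\e$.
\end{thm}

\begin{rem}
For $p\ge3/2$, (\ref{range}) is equivalent to $q<q_c(p)$.
For $p\ge2$, the condition $p>2q/(q+1)$ is automatic.
Thus the theorems imply (\ref{main3}) and (\ref{main1}).
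\end{rem}

\begin{rem}
Let $n=3$, $p>2$, and let $f,g\in C_0^\infty$ be arbitrary.
Theorems 1.1 and 1.2 of \cite{HWY16}, with the remark there on general $C^2$ nonlinear
terms, give for small $\e$ that $T(\e)=\infty$ if $(p-1)(q-1)\ge2$, and that
$T(\e)\ge c\e^{-p(q-1)/\{2-(p-1)(q-1)\}}$ otherwise.
So Theorem \ref{thm:blowup3} (i) is sharp in both the range and the order of the lifespan.
We do not use these results in the proofs.
\end{rem}

\begin{rem}
For $n=3$ and $3/2\le p\le2$, we do not decide the case $q=3$,
and our existence result needs radial symmetry.
The data in Theorem \ref{thm:blowup3} (ii) are short pulses in general.
They tend to $0$ in $C^1\times C^0$, hence in the energy space, but need not do so in $C^\infty$.
For $p<3/2$ if $n=3$, and for $p<2$ if $n=1$, we obtain blow-up for $p<q<p/(2-p)$,
but we do not determine the critical power.
\end{rem}

Let us compare the one-dimensional result with the general theory.
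For the smooth nonlinear term $-u_t^3+u^q$ with an integer $q\ge6$,
the general theory gives $T(\e)\ge c\e^{-2}$; see \cite{LYZ92,Takamura}.
This is the true order for $|u_t|^3+|u|^q$ and data with $\int g\,dx>0$ by \cite{MST}.
According to (\ref{main1}), the dissipative sign removes the scale $\e^{-2}$,
but it cannot delay the blow-up due to $u^q$ by any power of $\e$.

\section{Proofs of Theorem \ref{thm:global} and Theorem \ref{thm:lower}}

We use two a priori estimates, according to whether $\gamma<1$ or not.
They will be needed for the blow-up as well, so we state them on general regions.
The values $A=\infty$ and $B=\infty$ are allowed.

\begin{prop}
\label{prop:long}
Let $\gamma<1$. Assume that at $t=t_0$
\begin{equation}
\label{data}
\int_0^{t_0}(|a|+|b|)\,dr\le m,\qquad|a|\le\min\{1,m/\beta\},\qquad|b|\le m.
\end{equation}
There are $\eta_0,C>0$ depending only on $n,p,q,t_0$ with the following property.
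Let $A\ge B\ge2t_0$, $\ua:=\min\{\alpha,B\}$ and $\eta\le\eta_0$. If
\begin{equation}
\label{small}
\sup_{t_0\le\alpha\le A}(m/\ua)^{p-1}\alpha^{1-\gamma}\le\eta,\qquad
m^{q-1}\int_{t_0}^A\ua\,\alpha^{-\mu}d\alpha\le\eta,
\end{equation}
then in $\Omega:=\{t_0\le t<T^*,\ 0\le\beta\le B,\ \beta\le\alpha\le A\}$ we have
\[
|u|+|v|\le Cm,\qquad|b|\le\frac{Cm}{\alpha},\qquad
\iint_\Omega|S|\,d\alpha d\beta\le C\eta m.
\]
\end{prop}

\begin{prop}
\label{prop:short}
Let $n=3$, $p\ge2$, $t_0\ge2$ and $\chi:=2-(p-1)(q-1)$.
There are $\eta_0,C>0$ depending only on $p,q,t_0$ with the following property.
Let $B\ge2$ and $\Omega:=\{t_0\le t<T^*,\ 1\le\beta\le B,\ \beta\le\alpha\le A\}$.
Assume that $|a|\le\Theta_0\beta^{1-p}$ on $\Omega\cap\{t=t_0\}$,
that $|b|\le\Theta_0\alpha^{1-p}$ on $\Omega\cap\{t=t_0\ \mbox{or}\ \beta=1\}$, and that
\begin{equation}
\label{small2}
\Theta_0^{p-1}+\Theta_0^{q-1}\int_1^Bs^{\chi-1}ds\le\eta_0.
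\end{equation}
Then in $\Omega$ we have $|u|\le C\Theta_0$ and
\[
|a|\le4\Theta_0\beta^{1-p},\qquad|b|\le2\Theta_0\alpha^{1-p},\qquad
|S|\le C\Theta_0^q\beta^{\chi-1}\alpha^{1-p}.
\]
\end{prop}

Both propositions are proved in the next section.

\vskip10pt\noindent{\bf Proof of Theorem \ref{thm:global}.}
Take $t_0=R+1$ and $A=B=\infty$.
If $3/2\le p<2$ and $q>3$, then (\ref{data}) holds with $m=C\|(f,g)\|$ for small data.
The two quantities in (\ref{small}) are
\[
m^{p-1}\sup_{\alpha\ge t_0}\alpha^{3-2p}\quad\mbox{and}\quad
m^{q-1}\int_{t_0}^\infty\alpha^{2-q}d\alpha,
\]
and they tend to $0$ with $m$.
If $p\ge2$ and $q>q_c(p)$, then $\chi<0$.
The solution vanishes for $\beta\le1$, so Proposition \ref{prop:short} applies with
$\Theta_0=C\|(f,g)\|$.
In both cases $u$ is bounded on $[t_0,T^*)$, and therefore $T^*=\infty$.
\hfill$\Box$

\vskip10pt\noindent{\bf Proof of Theorem \ref{thm:lower}.}
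Here $\gamma=\mu=0$. Take $m=C\e$ and $A=B=c_1m^{-(q-1)/2}$.
The second quantity in (\ref{small}) is at most $c_1^2$.
The first is at most $m^{p-1}(t_0^{2-p}+A^{2-p})$, which tends to $0$ since $p(q+1)>2q$.
For small $c_1$, Proposition \ref{prop:long} bounds $u$ for $t<\min\{T^*,A/2\}$.
Hence $T^*\ge A/2$.
\hfill$\Box$

\section{Proofs of Proposition \ref{prop:long} and Proposition \ref{prop:short}}

\noindent{\bf Proof of Proposition \ref{prop:long}.}
Let $C_0\ge2t_0$ be a constant to be chosen. We assume that
\[
|b|\le2C_0m/\alpha,\qquad|v|\le4m\qquad\mbox{in}\ \Omega\cap\{t\le T\},
\]
and we improve the constants to $C_0$ and $3$.
The improved bounds hold at $t=t_0$, so they will follow in $\Omega$ by continuity.
Below, $C'$ may depend on $C_0$ while $C$ and $c$ do not,
and $\eta_0$ is small depending on $C_0$. Note that $m$ is small by (\ref{small}).

\vskip5pt\noindent{\bf The source term.}
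We claim that $|v|\le C'm(r/\alpha)^\kappa$.
This is clear if $n=1$ or $\beta\le\alpha/2$.
Otherwise we integrate $\p_\alpha v=b$ backwards along the outgoing line,
on which $|b|\le4C_0m/\alpha$.
We reach either the axis, where $v=0$, or a point $r_0\le r$ on $t=t_0$.
In the latter case $t_0/2\le\beta\le t_0$ and $\alpha\le2t_0$,
and $|v|\le Cmr_0$ at that point by (\ref{data}). The claim follows.

Hence $|u|\le C'm$ and $|S|\le C'm^q\alpha^{-\mu}$.
Restricting the integral in (\ref{small}) to a dyadic interval,
we see that $m^{q-1}\ua\,\alpha^{1-\mu}\le C\eta$ on $[t_0,A]$.
Since $\max\{1,\beta\}\le\ua$, we obtain
\begin{equation}
\label{S}
\begin{array}{ll}
\d\iint|S|\,d\alpha d\beta\le C'\eta m,&\d\alpha|S|\le\frac{C'\eta m}{\ua},\\[3mm]
\d\int|S|\,d\alpha\le\frac{C'\eta m}{\max\{1,\beta\}},&
\d\int|S|\,d\beta\le\frac{C'\eta m}{\alpha},
\end{array}
\end{equation}
where the single integrals are taken along characteristics.
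Lemma \ref{lem:L1} (i) with $\bar a=\bar b=0$ now gives
\begin{equation}
\label{flux}
\int|a|\,d\beta\le2m
\end{equation}
on every incoming line. As $|v|\le m$ at $t=t_0$, it follows that $|v|\le3m$.

\vskip5pt\noindent{\bf The outgoing wave.}
Where $|a|>|b|$, the damping has the sign of $a$, so $\p_\alpha|a|\le|S|$.
Thus $|a|$ is at most $\int|S|d\alpha$ plus the larger of two numbers:
its value at the beginning of the outgoing line, and the supremum of $|b|$ on the line.
By (\ref{axis}), (\ref{data}) and (\ref{S}),
\begin{equation}
\label{a}
|a|\le\min\{2,\ 3C_0m/\beta\}.
\end{equation}
Next we show that
\begin{equation}
\label{ODE}
\rho|a|^{p-1}\le C/\alpha\quad\mbox{for}\ \beta\le\alpha/4.
\end{equation}
For $\alpha\le4t_0$ this follows from (\ref{a}).
For $\alpha\ge4t_0$, consider the outgoing segment $\alpha/2\le s\le\alpha$ and
\[
y(s):=|a(s,\beta)|-\int_{\alpha/2}^s|S|\,ds'.
\]
Wherever $y>8C_0m/\alpha$, we have $|a|\ge2|b|$, and so $y'\le-c\alpha^{-\gamma}y^p$.
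Therefore
\[
|a(\alpha,\beta)|\le C\alpha^{-(1-\gamma)/(p-1)}+C'm/\ua
\]
by (\ref{S}). The first condition in (\ref{small}) turns this into (\ref{ODE}).

\vskip5pt\noindent{\bf The incoming wave.}
We integrate the equation for $b$ along an incoming line.
The starting value is at most $2t_0m/\alpha$.
By (\ref{flux}) and (\ref{ODE}), the integral of $\rho|a|^p$ over $\beta\le\alpha/4$
is at most $Cm/\alpha$.
We have $|a|\le C'm/\alpha$ on the rest of the line by (\ref{a}),
and $|b|\le C'm/\alpha$ on the whole line.
Since $\gamma<1$, we have $\int\rho\,d\beta\le C\alpha^{1-\gamma}$. Consequently
\[
|b|\le\frac{Cm}{\alpha}+C'\left(\frac m\alpha\right)^p\alpha^{1-\gamma}+\frac{C'\eta m}{\alpha}
\le(C+C'\eta)\frac m\alpha.
\]
We choose $C_0\ge2C$ and then $\eta_0$. This gives $|b|\le C_0m/\alpha$.
\hfill$\Box$

\vskip10pt\noindent{\bf Proof of Proposition \ref{prop:short}.}
Assume that $|b|\le3\Theta_0\alpha^{1-p}$ in $\Omega\cap\{t\le T\}$.
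Integrate along the outgoing line.
If it starts on $t=t_0$, then $1\le\beta\le t_0$ and $|v|\le2\Theta_0r$ at its starting point.
In either case we get
\[
|v|\le C\Theta_0\beta^{2-p}\log(\alpha/\beta).
\]
In particular $|u|\le C\Theta_0$. Put $\theta:=(q-p)/2$.
Since $\log(\alpha/\beta)\le C(r/\alpha)(\alpha/\beta)^{\theta/q}$, we have
\begin{equation}
\label{S2}
|S|\le C\Theta_0^q\beta^{\chi-p}(\beta/\alpha)^{p-1+\theta}
\le C\Theta_0^q\beta^{\chi-1}\alpha^{1-p}.
\end{equation}
With a large constant $C_1$, define
\[
\Theta(\beta):=\Theta_0+C_1\int_1^\beta
\left(\Theta_0^ps^{p(1-p)}+\Theta_0^qs^{\chi-1}\right)ds,
\]
\[
\bar a:=\Theta(\beta)\beta^{1-p}\{2-(\beta/\alpha)^\theta\},\qquad
\bar b:=-\Theta(\beta)\alpha^{1-p}.
\]
Once $C_1$ is fixed, (\ref{small2}) with small $\eta_0$ gives $\Theta\le2\Theta_0$.
It also gives $\Theta_0^{q-1}\beta^\chi\le C\eta_0$ on $[1,B]$.
We have $0\le\bar a+\bar b\le C\Theta_0\beta^{1-p}r/\alpha$, so (\ref{axis}) holds and
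\[
0\le\rho D(\bar a+\bar b)\le C\Theta_0^p\beta^{p(1-p)}\alpha^{1-p}.
\]
By (\ref{S2}) and $p\ge2$,
\[
S_1\ge\p_\alpha\bar a=\theta\Theta\beta^{-p}(\beta/\alpha)^{1+\theta}\ge|S|.
\]
If $C_1$ is large, then also
$S_2=-\Theta'\alpha^{1-p}+\rho D(\bar a+\bar b)\le-|S|$.
Lemma \ref{lem:L1} (ii) yields $|a|\le4\Theta_0\beta^{1-p}$ and $|b|\le2\Theta_0\alpha^{1-p}$.
The proposition follows by continuity in $T$.
\hfill$\Box$

\section{Proofs of Theorem \ref{thm:blowup3} and Theorem \ref{thm:blowup1}}

In this section $\mu<2$ and $p>2q/(q+1)$. Put $\sigma:=(2-\mu)/(q-1)>0$.
For $L>0$, the function $\wt v(\alpha,\beta):=L^\sigma v(L\alpha,L\beta)$ solves
\begin{equation}
\label{nu}
\wt v_{tt}-\wt v_{rr}+\nu r^{-\gamma}D(\wt v_t)=r^{-\mu}G(\wt v),
\qquad\nu:=L^{2-p-2(p-1)/(q-1)}.
\end{equation}
The condition $p>2q/(q+1)$ says that $\nu\to0$ as $L\to\infty$.
Given $\delta>0$, we define for $\delta\le\beta\le\alpha$
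\begin{equation}
\label{V}
V(\alpha,\beta):=\wt v(\alpha,\delta)
+\iota\{\wt v(\beta,\delta)-\wt v(\delta,\delta)\}.
\end{equation}
This is the free wave which agrees with $\wt v$ on the cone $\beta=\delta$.

\begin{prop}
\label{prop:criterion}
There is $C_q>0$ with the following property.
Let $K\ge1$ and $h>0$, and let $Q=[\alpha_1,\alpha_2]\times[\beta_1,\beta_2]$,
where $0<\beta_1<\beta_2\le\alpha_1<\alpha_2\le K$, satisfy
\begin{equation}
\label{area}
h^{q-1}K^{-\mu}|Q|\ge C_q.
\end{equation}
Then there is $\tau=\tau(K,h)\in(0,h/4]$ such that the following holds
for all $\delta\in(0,\beta_1)$ and $M>0$.
If $\nu>0$ is small enough, then (\ref{nu}) has no solution on the time interval
$[\delta,K+1]$ with
\begin{equation}
\label{condA}
|\wt v|+|\p_\alpha\wt v|\le M\quad\mbox{on the cone}\ \beta=\delta,
\end{equation}
\begin{equation}
\label{condB}
V\ge-\tau\quad\mbox{for}\ \delta\le\beta\le\alpha\le K,\qquad V\ge2h\quad\mbox{on}\ Q.
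\end{equation}
\end{prop}

This is proved in Section 6. In each of the proofs below we suppose that $T^*>(K+1)L$,
and we contradict Proposition \ref{prop:criterion}.

\vskip10pt\noindent{\bf Proof of Theorem \ref{thm:blowup3} (i).}
Choose $\Phi\in C_0^\infty(0,1)$ with $\int\Phi=0$ and $\int D(\Phi)<0$.
At $t_0=2$ we prescribe $a=\e\Phi(\beta)$ and $b=0$, that is, $v_t=-v_r=\e\Phi(2-r)$.
Since $\int\Phi=0$, these data are supported in $1\le r\le2$.
Define $L$ by
\[
\e^{p(q-1)}L^\chi=1,\quad\mbox{or equivalently}\quad\e^pL^{\sigma+2-p}=1.
\]
The constant $K\ge32$ will be fixed later, and $A:=(2K+2)L$.

In the strip $0\le\beta\le1$, $\alpha\le A$ we have $r\ge\alpha/4$.
As long as $|a|+|b|\le(\|\Phi\|_{L^\infty}+1)\e$ there, we have $|v|\le C\e$,
and the right-hand side of (\ref{ab}) is at most $C\e^p\alpha^{1-p}$ in modulus. Hence
\[
|b|\le C\e^p\alpha^{1-p},\qquad|a-\e\Phi|\le C\e^p\log A=o(\e).
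\]
By continuity these bounds hold in the whole strip for small $\e$, with $C$ independent of $K$.
Inserting them into (\ref{ab}), we obtain for every fixed $\delta>0$
\[
b(\alpha,1)=(c_*+o(1))\e^p\alpha^{1-p}\quad(\delta L\le\alpha\le A),\qquad
c_*:=-2^{p-3}\int D(\Phi)>0.
\]

Now we apply Proposition \ref{prop:short} with $\Theta_0=C\e^p$ and $B=\delta L$.
The left-hand side of (\ref{small2}) is at most $C\delta^\chi+o(1)$,
so this is allowed if $\delta<1$ is small. It gives
\[
\int_1^B|S|\,d\beta\le C\delta^\chi\e^p\alpha^{1-p}.
\]
We fix $\delta$ so that also $C\delta^\chi\le c_*/4$.
For $0<\theta<1$ and $\alpha\ge(1+\theta)B$, we have $r\ge c_\theta\alpha$ for all
$\beta\le B$. Therefore
\[
\int_1^B\rho|a+b|^pd\beta\le C_\theta\e^{p^2}\alpha^{1-p}.
\]
In the rescaled variables we conclude, for small $\e$, that
\[
|\p_\alpha\wt v(\alpha,\delta)|\le C\alpha^{1-p}\quad(\alpha\ge\delta),\qquad
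\p_\alpha\wt v(\alpha,\delta)\ge\frac{c_*}{2}\alpha^{1-p}\quad(\alpha\ge(1+\theta)\delta).
\]
As $\wt v(\delta,\delta)=0$, this implies (\ref{condA}).
Moreover $V=\int_\beta^\alpha\p_\alpha\wt v(s,\delta)ds\ge-C\theta\delta^{2-p}$.
On $Q:=[K/2,K]\times[K/8,K/4]$ we have $V\ge2h$, where $h=cK^{2-p}$.
The left-hand side of (\ref{area}) is a constant times $K^\chi$.
We fix $K$ so that (\ref{area}) holds, and then $\theta$ so that $C\theta\delta^{2-p}\le\tau$.
This gives (\ref{condB}), a contradiction for small $\e$. Hence $T^*\le(K+1)L$.
\hfill$\Box$

\vskip10pt\noindent{\bf The reflection map.}
In the remaining cases $\gamma<1$. Put $\lambda:=(p-1)/(1-\gamma)$, and let $Y(z,y)$ solve
\[
\p_zY=-2^{\gamma-2}z^{-\gamma}D(Y)\quad(z>0),\qquad Y(0,y)=y.
\]
Explicitly, $Y=y(1+cz^{1-\gamma}|y|^{p-1})^{-1/(p-1)}$ with a constant $c>0$.
For $\Phi\in L^1(0,\infty)$ we define
\[
\T\Phi(z):=-\int_0^\infty\p_zY(z,\Phi(y))\,dy.
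\]
The function $-\p_zY(z,y)$ is odd and increasing in $y$,
and its integral over $z>0$ equals $y$.
So $\T$ is odd, it preserves nonnegativity, and
\begin{equation}
\label{T}
\|\T\Phi-\T\Psi\|_{L^1}\le\|\Phi-\Psi\|_{L^1},\qquad\int\T\Phi=\int\Phi.
\end{equation}
Also, $\T$ is additive on functions with disjoint supports.
Write $\Phi^{[\theta]}(y):=\theta\Phi(\theta y)$.
Since $Y(z,\theta y)=\theta Y(\theta^\lambda z,y)$, we have
$\T(\Phi^{[\theta]})=(\T\Phi)^{[\theta^\lambda]}$.

If $\Psi$ has compact support in $(0,\infty)$, then $\Psi$ and $\Psi^{[\theta]}$
have disjoint supports for small $\theta$.
By density and (\ref{T}), it follows that for every $\Psi\in L^1$
\[
\T(\Psi^{[\theta]}-\Psi)=(\T\Psi)^{[\theta^\lambda]}-\T\Psi+o(1)
\quad\mbox{in $L^1$ as $\theta\to0$.}
\]
Iterating this, we obtain for all $k\ge1$ and $Z>0$ that
\begin{equation}
\label{far}
\T^k(\Psi^{[\theta]}-\Psi)\longrightarrow-\T^k\Psi
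\quad\mbox{in $L^1(0,Z)$ as $\theta\to0$.}
\end{equation}

Consider a family of solutions, depending on a parameter $m\to0$ and vanishing for $\beta\le0$.
Let $W$ and $t_1$ depend on $m$, and let $\Phi\in L^1(0,\infty)$ be fixed.
We say that the family is {\it a pulse $(W,\Phi)$ at time $t_1$} if
\begin{equation}
\label{pulse}
\int_0^{t_1}\left\{\left|a-\frac mW\Phi\left(\frac\beta W\right)\right|+|b|\right\}dr=o(m)
\quad\mbox{on}\ t=t_1.
\end{equation}

\begin{prop}
\label{prop:reflection}
Let $\gamma<1$, and let $v$ be a family of solutions of (\ref{v}) with $G$ replaced by $0$.
Assume that it is a pulse $(W,\Phi)$ at time $t_1$.
Put $W':=(W/m)^\lambda$ and assume that $t_1/W'\to0$.
Assume also that either $t_1/W\to\infty$, or $0\neq\Phi\in C_0^\infty(0,\infty)$ and
$\mbox{\rm supp}\,\Phi\subset(0,t_1/(2W)]$.
\par\noindent
(i) The family is a pulse $(W',-\iota\T\Phi)$ at a time $t_2$ such that
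$t_2/W'\to\infty$ and $t_2\le W'\log(1/m)$.
\par\noindent
(ii) For every fixed $Z$, uniformly for $2t_1\le\beta\le\alpha\le ZW'$,
\[
\frac{v(\alpha,\beta)}{m}=\int_0^\infty\Phi-\int_0^{\alpha/W'}\T\Phi
-\iota\int_0^{\beta/W'}\T\Phi+o(1).
\]
\end{prop}

This is proved in Section 7.

\vskip10pt\noindent{\bf Repeated reflections.}
Let $0\neq\Phi_0\in C_0^\infty(0,\infty)$ satisfy $\|\Phi_0\|_{L^1}\le1$ and $y|\Phi_0(y)|\le1$.
If $n=3$, assume also that $\int\Phi_0=0$.
Let $W_0=c_0m^{-x_0}$, where $c_0>0$ and $-1<x_0\le0$.
Fix $t_0\ge1$ so that $\Phi_0(\beta/W_0)=0$ for $\beta\ge t_0/2$ and all $m\le1$.
At $t=t_0$ we prescribe
\begin{equation}
\label{choice}
a=\frac{m}{W_0}\Phi_0\left(\frac{\beta}{W_0}\right),\qquad b=0.
\end{equation}
The corresponding data $(f,g)$ are smooth, radial and supported in $|x|\le t_0$.
They satisfy $\|(f,g)\|\le Cm^{1+x_0}$, and (\ref{data}) holds for small $m$. Set
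\[
L:=m^{-1/\sigma},\qquad W_{j+1}:=(W_j/m)^\lambda,\qquad\Phi_j:=(-\iota)^j\T^j\Phi_0.
\]
Then $W_j=c_0^{\lambda^j}m^{-x_j}$ with $x_{j+1}=\lambda(x_j+1)$.
The affine function $\lambda(x+1)-x$ is positive at $x=0$.
It is positive at $x=1/\sigma$ precisely because $p>2q/(q+1)$. Hence
\begin{equation}
\label{step}
\lambda(x+1)\ge x+c\quad\mbox{on}\ [0,1/\sigma]
\end{equation}
for some $c>0$. Since $x_1>0$, there is $k\ge1$ with
\[
x_0<x_1<\dots<x_{k-1}<1/\sigma\le x_k.
\]

We claim the following. Given $K\ge1$ and $\tau,\beta_1>0$,
there are $\delta\in(0,\beta_1)$ and $M$ such that, if $m$ is small and $T^*>(K+1)L$,
then (\ref{condA}) holds and
\begin{equation}
\label{claim}
\left|V-\int_0^\infty\Phi_{k-1}+\int_0^{\alpha L/W_k}\T\Phi_{k-1}
+\iota\int_0^{\beta L/W_k}\T\Phi_{k-1}\right|\le\frac\tau2
\end{equation}
for $\delta\le\beta\le\alpha\le K$.

To see this, we use Proposition \ref{prop:long} with $A=(2K+2)L$ and $B=\delta L$.
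Since $m^{q-1}L^{2-\mu}=1$, the second quantity in (\ref{small}) is at most
\[
\eta:=\int_0^{2K+2}\min\{s,\delta\}s^{-\mu}ds,
\]
which tends to $0$ with $\delta$ because $\mu<2$.
For fixed $\delta$, the first quantity is at most $C_{K,\delta}(m^{p-1}+\nu)$,
which tends to $0$ with $m$.
So the proposition applies, and it gives (\ref{condA}), as $\wt v=m^{-1}v(L\,\cdot)$.

Let $v^0$ be the solution with the same data and with $G$ replaced by $0$.
Lemma \ref{lem:L1} (i) and integration along incoming lines give
\[
|v-v^0|\le2\iint_\Omega|S|\,d\alpha d\beta\le C\eta m
\quad\mbox{on}\ \beta=B,\ \alpha\le KL.
\]
We fix $\delta$ so that $C\eta\le\tau/12$.
By $k-1$ applications of Proposition \ref{prop:reflection} (i),
$v^0$ is a pulse $(W_{k-1},\Phi_{k-1})$ at a time which is $o(L)$.
Indeed, $W_{j+1}/W_j$ and $L/W_{k-1}$ are constant multiples of negative powers of $m$,
so the hypotheses are reproduced at each step.
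Since $L\le CW_k$, part (ii) describes $v^0$ on $\beta=B$, $\alpha\le KL$.
Substituting this into (\ref{V}), we obtain (\ref{claim}).

\vskip10pt\noindent{\bf Proof of Theorem \ref{thm:blowup3} (ii).}
Fix $\Psi\in C_0^\infty(1,2)$ with $\Psi\ge0$, $\int\Psi=1/2$ and $y\Psi(y)\le1$.
Apply the map $x\mapsto x/\lambda-1$ repeatedly to $1/\sigma$.
By (\ref{step}), after finitely many steps $k\ge1$ we reach a first nonpositive number $x_0$,
and $x_0>-1$. With this $x_0$ we have $x_k=1/\sigma$.

The function $\T^k\Psi$ is nonnegative and has integral $1/2$.
Choose $0<z_1<z_2<z_3<z_4$ so that $3h:=\int_{z_2}^{z_3}\T^k\Psi>0$, and put
\[
Q:=[\Lambda z_3,\Lambda z_4]\times[\Lambda z_1,\Lambda z_2],\qquad K:=\Lambda z_4.
\]
The left-hand side of (\ref{area}) is a constant times $\Lambda^{2-\mu}$.
We fix $\Lambda$ so that $K\ge1$ and (\ref{area}) holds. This determines $\tau$.
Next we choose $c_0$ so that $W_k=\Lambda L$.
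Finally we take $\Phi_0:=\Psi^{[\theta]}-\Psi$, with $\theta\le1/2$ so small that
\[
\|\T^k\Phi_0+\T^k\Psi\|_{L^1(0,z_4)}\le\tau/2.
\]
This is possible by (\ref{far}).
Since $\iota=-1$ and $\int\Phi_{k-1}=0$, (\ref{claim}) gives
\[
V(\alpha,\beta)\ge\int_{\beta/\Lambda}^{\alpha/\Lambda}\T^k\Psi-\tau.
\]
Thus (\ref{condB}) holds, and Proposition \ref{prop:criterion} is contradicted for small $m$.
So the data (\ref{choice}) blow up for all small $m$.
Their supports lie in a fixed ball, and their norms are $O(m^{1+x_0})$.
\hfill$\Box$

\vskip10pt\noindent{\bf Proof of Theorem \ref{thm:blowup1}.}
Take $x_0=0$ and $m=\e$, so that (\ref{choice}) is $\e$ times a fixed pair of data,
and $L=\e^{-(q-1)/2}$.
With $\Psi$ as above, put $\Phi_0:=(-1)^{k-1}\Psi$.
Then $\Phi_{k-1}=\T^{k-1}\Psi$ has integral $1/2$.
Let $h:=1/8$ and $Q:=[K/2,K]\times[K/4,K/2]$, with $K$ so large that (\ref{area}) holds.
Choose $\Lambda$ so that $\int_0^{K/\Lambda}\T^k\Psi\le\tau/4$.
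Since $x_k\ge1/\sigma$, we can choose $c_0$ so that $W_k\ge\Lambda L$ for all $m\le1$.
Then (\ref{claim}) gives $V\ge1/2-\tau\ge2h$ for $\delta\le\beta\le\alpha\le K$.
This contradicts Proposition \ref{prop:criterion} for small $\e$, so $T^*\le(K+1)L$.
\hfill$\Box$

\section{Proof of Proposition \ref{prop:criterion}}

We write $v$ for $\wt v$, and we suppose that it exists on $[\delta,K+1]$ and satisfies
(\ref{condA}) and (\ref{condB}).
The constants $c,C$ may depend on $K$ and $M$, but not on $\nu\in(0,1]$.

\vskip10pt\noindent{\bf A bound for the dissipation.}
In this step all $r$-integrals are over $0<r<t-\delta$.
Put $w:=v$ if $G(v)=|v|^{q-1}v$, and $w:=v_+$ if $G(v)=|v|^q$. Then
\[
wG(v)=|w|^{q+1},\qquad\int_0^vG(s)\,ds\le\frac{|w|^{q+1}}{q+1}.
\]
Define
\[
H(t):=1+\nu\int_\delta^t\!\!\int r^{-\gamma}|v_t|^{p+1}drdt',\qquad
X(t):=1+\int r^{-\mu}|w|^{q+1}dr,
\]
and $J(t):=\int wv_t\,dr$. We shall prove that $H(K)\le C$.

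The energy in the cone vanishes at $t=\delta$.
Its influx through $\beta=\delta$ is $2(\p_\alpha v)^2-r^{-\mu}\int_0^vG$.
This is bounded by (\ref{condA}), because $|v|\le2Mr$ there if $n=3$.
So the energy identity gives
\begin{equation}
\label{energy}
\frac12\int(v_t^2+v_r^2)\,dr+H\le\frac{X}{q+1}+C.
\end{equation}
Multiplying (\ref{nu}) by $w$, we get
\[
J'=\int\left\{w_tv_t-w_rv_r+r^{-\mu}|w|^{q+1}-\nu r^{-\gamma}wD(v_t)\right\}dr
+2w\,\p_\alpha v\big|_{\beta=\delta}.
\]
Here $w_tv_t\ge0$ and $w_rv_r\le v_r^2$. Hence, by (\ref{energy}),
\[
J'\ge\frac{q-1}{q+1}X-C-\nu\int r^{-\gamma}|w||v_t|^pdr.
\]
For $1\le s\le q$, H\"older's inequality for the measure $r^{2\kappa}dr$ yields
\begin{equation}
\label{holder}
\int r^{-\kappa(s-1)}|w|^{s+1}dr=\int|r^{-\kappa}w|^{s+1}r^{2\kappa}dr\le CX^{(s+1)/(q+1)}.
\end{equation}
Set
\[
\theta_0:=\frac{q-p}{p(q+1)},\qquad
\theta:=\min\left\{\theta_0,\frac{q-1}{2(q+1)}\right\}.
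\]
By (\ref{holder}) with $s=p$ and Young's inequality,
\[
\nu\int r^{-\gamma}|w||v_t|^pdr\le C(H')^{p/(p+1)}X^{1/(q+1)}
\le\frac{q-1}{2(q+1)}X+CX^{-\theta_0}H'.
\]
Since $1\le H\le CX$, the last term is at most $CH^{-\theta}H'$.
Therefore $F:=J+C_1H^{1-\theta}$, with a large constant $C_1$, satisfies
\begin{equation}
\label{F}
F'\ge cX-C.
\end{equation}
By (\ref{energy}) and (\ref{holder}) with $s=1$, we have $|J|\le CX^{1/2+1/(q+1)}$,
and so $|F|\le CX^{1-\theta}$. Thus
\[
F'\ge c|F|^{1/(1-\theta)}-C.
\]
As $F$ stays finite up to $t=K+1$, this forces $F(K+1/2)\le C$.
Since $F(\delta)>0$, (\ref{F}) gives $\int_\delta^{K+1/2}X\,dt\le C$.
The function $H$ is increasing and $H\le CX$, so $H(K)\le C$.

\vskip10pt\noindent{\bf Continuation of the proof.}
For $\delta\le\beta\le\alpha\le K$ we have
\begin{equation}
\label{integral}
v(\alpha,\beta)=V(\alpha,\beta)+\frac14\iint_{\Delta}
\left\{r^{-\mu}G(v)-\nu r^{-\gamma}D(v_t)\right\}d\alpha'd\beta'.
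\end{equation}
If $n=3$, then $\Delta=[\beta,\alpha]\times[\delta,\beta]$.
If $n=1$, then $\Delta=[\delta,\alpha]\times[\delta,\beta]$ and $v$ is extended evenly in $r$.
For $n=3$ the rectangle meets the axis only at a corner, and $\gamma<\mu<2$.
So in both cases
\[
\iint_\Delta(r^{-\gamma}+r^{-\mu})\,d\alpha'd\beta'\le N
\]
with a constant $N$ depending only on $K,p,q$.
We choose $\tau\le h/4$ so that $N(4\tau)^q\le\tau$.

By H\"older's inequality and $H(K)\le C$, the damping term in (\ref{integral})
is at most $C\nu^{1/(p+1)}$ in modulus. For small $\nu$ this is at most $\tau$.
Note that $G(v)\ge v_+^q-v_-^q$.
As long as $v\ge-4\tau$, (\ref{integral}) and (\ref{condB}) give $v\ge-3\tau$.
By continuity in $t$, the latter bound holds for all $\delta\le\beta\le\alpha\le K$.
Using (\ref{integral}) once more, we get
\begin{equation}
\label{super}
v(\alpha,\beta)>h+\frac{K^{-\mu}}{4}\int_{\alpha_1}^\alpha\!\int_{\beta_1}^\beta
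v_+^q\,d\beta'd\alpha'\quad\mbox{on}\ Q.
\end{equation}

Put $\ell:=2/(q-1)$, $s_*:=\ell(\ell+2)$ and $\omega(s):=(1-s/s_*)^{-\ell}$.
Since $\ell q=\ell+2$, we have $(s\omega')'\le\omega^q$ on $[0,s_*)$.
Therefore the function $h\omega(s)$, with
\[
s:=\frac14K^{-\mu}h^{q-1}(\alpha-\alpha_1)(\beta-\beta_1),
\]
satisfies (\ref{super}) with $\le$ in place of $>$ where $s<s_*$.
By comparison, $v>h\omega(s)$ on $Q\cap\{s<s_*\}$.
If $C_q:=4s_*$, then (\ref{area}) shows that $s$ reaches $s_*$ in $Q$.
So $v$ is unbounded on $Q$, which contradicts its continuity.
\hfill$\Box$

\section{Proof of Proposition \ref{prop:reflection}}

We compare $(a,b)$ with an explicit approximate solution in the region
$\Omega:=\{t\ge t_1,\ 0\le\beta\le\alpha\le ZW'\}$, where $Z$ is fixed.
First assume that $0\neq\Phi\in C_0^\infty(0,\infty)$.
Under either hypothesis, $\Phi(\beta/W)$ is supported in $\beta\le t_1/2$ for small $m$.
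In particular $t_1\ge cW$, and
\[
(m/W)^{p-1}=(W')^{\gamma-1},\qquad\vartheta:=(W/W')^{1-\gamma}\longrightarrow0.
\]

\vskip5pt\noindent{\bf The approximate solution.}
Let $a_0$ solve
\[
\p_\alpha a_0=-\rho D(a_0),\qquad
a_0=\frac mW\Phi\left(\frac\beta W\right)\quad\mbox{on}\ t=t_1.
\]
It is supported in a strip $\beta\le CW$, on which $r\ge\alpha/4$, and $|a_0|\le Cm/W$.
Define
\[
b_1(\alpha,\beta):=-\int_{\max\{0,\,2t_1-\alpha\}}^\beta(\rho D(a_0))(\alpha,\beta')\,d\beta'.
\]
Let $a_1(\beta):=\iota b_1(\beta,\beta)$ for $\beta\ge t_1$, and $a_1(\beta):=0$ otherwise.
The pair $(\bar a,\bar b):=(a_0+a_1,b_1)$ is Lipschitz continuous and satisfies (\ref{axis}).
It equals $(a_0,0)$ on $t=t_1$. With $e:=a_1+b_1$, its residuals are
\[
S_1=S_2=\rho\{D(a_0+e)-D(a_0)\},\qquad|S_1|\le C\rho(|a_0|^{p-1}|e|+|e|^p).
\]
From the definition of $b_1$ we have
\begin{equation}
\label{b1}
|b_1|\le\frac{Cm}{W'}\left(\frac{\alpha}{W'}\right)^{-\gamma},\qquad
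|a_1|\le\frac{Cm}{W'}\left(\frac{\beta}{W'}\right)^{-\gamma}.
\end{equation}
Since $\alpha\ge t_1$, and $\beta\ge t_1$ on the support of $a_1$, it follows that
$|a_1|+|b_1|\le C\vartheta m/W$.
Along every characteristic segment in $\Omega$, the integral of $\rho$ is at most
$C_Z(W')^{1-\gamma}=C_Z(W/m)^{p-1}$. Hence
\[
\iint_\Omega\rho|a_0|^{p-1}|e|\,d\alpha d\beta\le C_Z\vartheta m,
\]
and by (\ref{b1})
\[
\iint_\Omega\rho|e|^pd\alpha d\beta
\le C_Z\vartheta^{p-1}\int_0^{ZW'}\Big(|a_1(s)|+\sup_\beta|b_1(s,\beta)|\Big)ds
\le C_Z\vartheta^{p-1}m.
\]
Thus the residuals are $o(m)$ in $L^1(\Omega)$.
By Lemma \ref{lem:L1} (i) and (\ref{pulse}),
\begin{equation}
\label{close}
\|(a-\bar a,b-\bar b)\|_\Gamma=o(m)
\end{equation}
uniformly for all incoming segments and all horizontal segments $\Gamma$ in $\Omega$.

\vskip5pt\noindent{\bf The limit profile.}
Write $\alpha=W'z$, $\beta=Wy$ and $a_0=(m/W)\wt a(z,y)$. Then
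\[
\p_z\wt a=-2^{\gamma-2}(z-yW/W')^{-\gamma}D(\wt a),
\]
and $\wt a=\Phi(y)$ at $z=(2t_1-Wy)/W'$, which tends to $0$.
Since $\gamma<1$, we have $\wt a(z,y)-Y(z,\Phi(y))\to0$ uniformly for $z\le Z$.
By dominated convergence and (\ref{b1}), it follows that
\begin{equation}
\label{limit}
\frac{W'}{m}a_1(W'z)\longrightarrow-\iota\T\Phi(z)\quad\mbox{in}\ L^1(0,Z).
\end{equation}
In the same way,
$(W'/m)\sup_\beta|b_1(W'z,\beta)|\le\T(|\Phi|)(z)+o(1)$ in $L^1(0,Z)$.
We also note that
\begin{equation}
\label{Y}
\int_0^\infty Y(z,\Phi(y))\,dy=\int_0^\infty\Phi-\int_0^z\T\Phi.
\end{equation}

For $2t_1\le\beta\le\alpha$, we have $v(\alpha,\beta)=\int_0^\beta a(\alpha,\beta')d\beta'$,
and this incoming segment lies in $\Omega$.
So (ii) follows from (\ref{close}), (\ref{limit}) and (\ref{Y}).

For (i), fix $s>0$ and take $Z=2s$. Let $E(s)$ be the integral in (\ref{pulse}),
formed with $(W',-\iota\T\Phi)$ at the time $sW'$.
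On that time slice, (\ref{Y}) for $|\Phi|$ shows that
$\int|a_0|dr=m\int_{2s}^\infty\T(|\Phi|)+o(m)$.
Moreover $\int|b_1|dr\le m\int_s^{2s}\T(|\Phi|)+o(m)$.
By (\ref{close}) and (\ref{limit}),
\begin{equation}
\label{E}
\limsup_{m\to0}\frac{E(s)}{m}\le\int_s^\infty\T(|\Phi|).
\end{equation}

If $\Phi$ is only in $L^1$, then $t_1/W\to\infty$, and we build $(\bar a,\bar b)$ from
a nonzero $\Psi\in C_0^\infty(0,\infty)$ close to $\Phi$.
This adds $m\|\Phi-\Psi\|_{L^1}$ to the right-hand side of (\ref{close}).
By (\ref{T}), the errors in (ii) and (\ref{E}) increase by at most $C\|\Phi-\Psi\|_{L^1}$,
which is arbitrarily small. So (ii) and (\ref{E}) hold for $\Phi$ as well.

Finally, the right-hand side of (\ref{E}) tends to $0$ as $s\to\infty$.
Hence there is a function $s(m)\le\log(1/m)$, tending to infinity slowly enough,
such that $E(s(m))=o(m)$. This proves (i) with $t_2:=s(m)W'$.
\hfill$\Box$

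\end{document}
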